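# Global regularity for quasilinear Hamiltonian KdV equations of fifth order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that smooth solutions of fifth order Hamiltonian equations of KdV type, whose leading coefficient depends on the solution, persist as long as their $H^2$ norm is bounded and the dispersion does not degenerate. The result holds for data of any size, on the line and on the circle. In particular, Dubrovin's fourth order perturbations of the Hopf equation can break down only if the solution becomes unbounded or approaches a zero of the leading coefficient. The proof uses a gauge transformation to obtain $L^4$ spacetime estimates with no loss of derivatives, and then closes a modified energy estimate with them.

## 1. Introduction

Let $X$ be the line $\mathbb R$ or the circle $\mathbb T=\mathbb R/2\pi\mathbb Z$. Our subject is the Cauchy problem

$$u_t=\partial_xH'(u),\qquad u(0)=\varphi, \tag{1}$$

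for a real-valued function $u(t,x)$, where $H'$ is the variational derivative of

$$H(u)=\int_X \tfrac12\kappa(u)u_{xx}^2+g_4(u)u_x^4+g_3(u)u_x^3+g_2(u)u_x^2+g_0(u)\,dx. \tag{2}$$

The coefficients are smooth functions on an open interval $J$, and $\kappa>0$ on $J$. After integration by parts, every translation-invariant polynomial density with at most four derivatives in each term has this shape. The case $\kappa<0$ is reduced to ours by reflecting $x$.

By adding a constant to $u$ and an affine function to $g_0$, we may assume that $0\in J$ and $g_0(0)=g_0'(0)=0$. A *smooth solution* is a smooth function of $t$ with values in $H^\infty(X)=\bigcap_sH^s(X)$, whose range lies in $J$.

These equations are the subject of Dubrovin's theory of Hamiltonian perturbations of the Hopf equation $u_t+uu_x=0$. Up to order $\varepsilon^4$, and modulo canonical transformations, the general such perturbation is

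$$u_t+\partial_xH'(u)=0,\qquad H(u)=\int \frac{u^3}{6}-\frac{\varepsilon^2}{2}c(u)u_x^2+\varepsilon^4p(u)u_{xx}^2\,dx, \tag{3}$$

with two arbitrary functions $c$ and $p$; see [6], [7]. One expects dispersion to replace the gradient catastrophe of the Hopf equation by oscillations, and this is observed numerically in [7]. It is thus natural to ask whether solutions of (1) stay smooth.

When $\kappa$ is constant the equation is semilinear, and the answer is known for a number of choices of the $g_j$. Global well-posedness in the energy space $H^2(\mathbb R)$ for the Hamiltonian fifth order KdV equation is due to Kenig and Pilod [14] and to Guo, Kwak and Kwon [11]. For periodic and modified versions see [16], [17]. The small dispersion limit before the catastrophe, again for constant dispersion coefficients, is treated in [19].

When the leading coefficient depends on $u$, the theory of KdV type equations has been local in time, and has concentrated on the third order case [1], [5], [12], [20]. Ifrim and Tataru [13] have obtained global solutions of quasilinear Schrödinger flows on the line, for small data. We know of no global regularity theorem for (1) with a general non-constant $\kappa$, even for small data.

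The difficulty is a gap in regularity. The natural energy estimate for (1) involves $\|u_t\|_{L^\infty}$, and hence five derivatives of $u$. The conservation laws control only two derivatives in $L^2$, and on the circle there is no local smoothing to make up the difference. Our main result closes this gap.

**Theorem 1.1.** *Let $\varphi\in H^\infty(X)$ take values in $J$. Then (1) has a unique maximal smooth solution $u$, defined on an interval $[0,T_*)$.*

*Let $K\subset J$ be a compact interval and let $R>0$. There is a constant $C$, depending only on $H$, $K$ and $R$, with the following property. If $T\le T_*$ and*

$$u(t,x)\in K,\qquad \|u(t)\|_{H^2}\le R \tag{4}$$

*for all $0\le t<T$ and $x\in X$, then*

$$\|u(t)\|_{H^{12}}\le Ce^{Ct}\,(1+\|\varphi\|_{H^{12}})\qquad(0\le t<T). \tag{5}$$

*If in addition $T<\infty$, then $T<T_*$.*

The same statement holds backwards in time, as one sees by reflecting $t$ and $x$.

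The proof has two parts. In the first we make a gauge transformation of both $x$ and $u$. It makes the leading coefficient constant in space, and it cancels both of the remaining quadratic terms with five derivatives. What is left is mild enough that $u_{xx}$ obeys the same $L^4_{t,x}$ bound as a free solution, using nothing but (4). In the second part we construct a modified $H^{12}$ energy whose growth is controlled by this bound. Most of its correction terms are local. Three types of term cannot be removed by our local corrections, and we remove them with the help of the heat semigroup.

Several ingredients have precedents. Straightening a variable dispersion coefficient by a change of the space variable appears in [2], [10]. The use of a gauge built from a primitive, normalized by an ODE at $x=0$, to reduce matters to Strichartz estimates is as in Tao's work on the Benjamin–Ono equation [22]. Strichartz estimates on frequency-dependent time intervals come from [4], [15], and the counting argument for $L^4$ from [3]. For energies built from time derivatives see [21], and for correction terms see [8], [14], [18]. The symbolic notation of Section 5 goes back to Gelfand and Dikii [9].

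Smooth solutions conserve $H(u)$ and $\int u^2$. Combining this with Theorem 1.1, we obtain two corollaries.

**Corollary 1.2.** *Suppose that $T_*<\infty$ and that $u$ takes values in a compact interval $K\subset J$. Then $g_4$ is negative somewhere on $K$, and the functions $u(t)$, $0\le t<T_*$, have no common modulus of continuity.*

**Corollary 1.3.** *We have $T_*=\infty$ in each of the following cases.*

*(i) (Large data.) The datum is arbitrary, $J=\mathbb R$, $\inf\kappa>0$, $g_4\ge0$, $g_3$ is bounded, and*

$$g_2(u)\ge-C(1+|u|^{\gamma}),\qquad g_0(u)\ge-C(u^2+|u|^{\gamma'})$$

*for some $0\le\gamma<4$ and $2\le\gamma'<10$.*

*(ii) (Small mass.) The coefficients are arbitrary, $\|\varphi\|_{H^2}\le A$, and $\|\varphi\|_{L^2}\le\delta$, where $\delta>0$ depends only on $H$ and $A$.*

For (3) we have $g_4=0$. So for every $\varepsilon>0$, no singularity can form while the solution stays in a compact interval on which $p\ne0$. If $\inf|p|>0$ and $|c(u)|\le C(1+|u|^\gamma)$ with $\gamma<4$, then every smooth solution of (3) is global.

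## 2. Notation

We write $A\lesssim B$ if $A\le CB$. The constant may depend on $H$, $K$, $R$ and on the expression being estimated, but not on the solution or on the parameters $T$ and $\mu$ below. We put $u_j=\partial_x^ju$ and $a_+=\max(a,0)$.

A *monomial* is an expression

$$M=c(u)\,u_{j_1}\cdots u_{j_r},\qquad j_1\ge\dots\ge j_r\ge1,\quad r\ge1,$$

with $c\in C^\infty(J)$. We set $j_i=0$ for $i>r$. We attach to $M$ the following integers:

- the *degree* $r$, the *order* $j_1$, and the *height* $j_1+j_2$;
- the *weight* $\sum j_i$;
- the number $k$ of indices $i$ with $j_i\ge2$;
- the *rank* $\rho=\sum(j_i-2)_+$.

Note that $\rho+2k$ is at most the weight. A *polynomial* is a finite sum of monomials. Let $\mathcal P(n,m)$ be the space spanned by the monomials of degree at least $2$, order at most $n$ and weight at most $m$. We write $P\simeq P'$ if $\int P\,dx=\int P'\,dx$ for all $u\in H^\infty$ with values in $J$.

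We use $\mathcal R$ to denote any sum of monomials $c(u)u_1^iu_3$ with $0\le i\le2$, and monomials of order at most $2$ and weight at most $5$. Expanding (1) gives

$$u_t=\kappa u_5+\kappa'\,(3u_1u_4+5u_2u_3)+\mathcal R. \tag{6}$$

If $P$ is a polynomial, $\dot P$ denotes the polynomial obtained by differentiating $P$ in time and substituting (6). This operation raises the weight and the height by at most $5$.

**Lemma 2.1.** *Let $n\ge2$. A monomial of degree at least $2$ and height at most $2n+1$ is equivalent under $\simeq$ to a sum of monomials of order at most $n$. These have the same weight, no smaller degree, and no larger rank.*

**Proof.** Suppose that $j=j_1>n$, so that $j_2<j$. If $j_2\le j-2$, write $M=u_jM'\simeq-u_{j-1}\partial_xM'$. If $j_2=j-1$, write

$$M=u_ju_{j-1}^lM'\simeq-\tfrac1{l+1}u_{j-1}^{l+1}\partial_xM',$$

where $M'$ involves at most $j-2$ derivatives of $u$. In both cases the order drops, the weight is unchanged, and the degree does not fall. The height does not increase, and neither does the rank, since $j\ge3$. Now iterate. ∎

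Suppose that $u$ obeys (4) at some time, and that $\|u\|_{H^s}\le\mu^{s-2}$ for an integer $s\ge3$ and some $\mu\ge1$. The Gagliardo–Nirenberg inequality gives

$$\|u_j\|_{L^2}\lesssim\mu^{(j-2)_+}\quad(1\le j\le s),\qquad\|u_j\|_{L^\infty}\lesssim\mu^{(j-3/2)_+}\quad(1\le j<s). \tag{7}$$

Place none, one or two of the highest factors of a monomial $M$ of order at most $s$ in $L^2$, and the others in $L^\infty$. We obtain

$$\begin{aligned}
\|M\|_{L^\infty}&\lesssim\mu^{\rho+k/2}&&\text{if }j_1<s,\\
\|M\|_{L^2}&\lesssim\mu^{\rho+(k-1)_+/2}&&\text{if }j_2<s,\\
\|M\|_{L^1}&\lesssim\mu^{\rho+(k-2)_+/2}&&\text{if }j_3<s\text{ and }r\ge2.
\end{aligned} \tag{8}$$

In particular,

$$\|M\|_{L^1}\lesssim\mu^{2s-5}\quad\text{for every monomial }M\in\mathcal P(s,2s)\text{ not of the form }c(u)u_s^2. \tag{9}$$

Indeed, for $k\le2$ such a monomial has $\rho\le2s-5$, and for $k\ge3$ the exponent in (8) is at most $2s-1-3k/2$.

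## 3. The gauge, and spacetime bounds at the energy level

In this section and in Section 5, $u$ is a smooth solution obeying (4) on an interval $[0,T]$ with $T\le1$. We define $\mu\ge1$ by

$$\mu^{10}=1+\sup_{0\le t\le T}\|u(t)\|_{H^{12}},$$

so that (7)–(9) hold with $s=12$. Spacetime norms are taken on $[0,T]\times X$.

**Theorem 3.1.** *For $1\le n\le12$ we have $\|u_n\|_{L^4_{t,x}}\lesssim T^{1/6}\mu^{(n-2)_+}$.*

The bound for $n=2$ depends only on $K$ and $R$. We begin with a linear estimate, in which the forcing term is allowed to lose three derivatives.

**Lemma 3.2.** *Let $T\le1$, and let $W\in C^1([0,T];H^\infty(X))$ solve $W_t-\partial_y^5W=F$. Then*

$$\|W\|_{L^4_{t,y}}\lesssim T^{1/6}\big(\|W\|_{L^\infty_tL^2_y}+\|F\|_{L^\infty_tH^{-3}_y}\big).$$

**Proof.** Normalize the sum in parentheses to be $1$. Below, $N$ and $N'$ are powers of two, and a subscript $N$ denotes the sharp Fourier projection to $N\le|\xi|<2N$.

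We first claim that, for $N'\le N$ and any interval $I$ of length at most $N^{-3}$,

$$\big\|e^{t\partial_y^5}f_N\cdot e^{t\partial_y^5}g_{N'}\big\|_{L^2(I\times X)}^2\lesssim N^{-3}\|f\|_{L^2}^2\|g\|_{L^2}^2. \tag{10}$$

The Fourier transform of the product at frequency $\zeta$ is a constant multiple of $\int a(\xi)e^{it\omega(\xi)}d\xi$, where

$$a(\xi)=\widehat{f_N}(\xi)\,\widehat{g_{N'}}(\zeta-\xi),\qquad\omega(\xi)=\xi^5+(\zeta-\xi)^5.$$

On the circle, frequency integrals are taken with respect to counting measure. The frequencies $|\zeta|<1$ are acceptable by Cauchy–Schwarz, so let $|\zeta|\ge1$. With $d=2\xi-\zeta$ we have

$$16\,\omega=\zeta^5+10\zeta^3d^2+5\zeta d^4,$$

and $|\zeta|+|d|\ge2N$ on the support of $a$. If $\xi,\xi'$ lie in this support and $\big||d|-|d'|\big|\ge1$, it follows that

$$|\omega(\xi)-\omega(\xi')|\gtrsim|\zeta|\,(|d|+|d'|)\,(\zeta^2+d^2)\gtrsim N^3.$$

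So the set of $\xi$ in the support of $a$ for which $\omega(\xi)$ lies in a given interval of length $N^3$ has measure $O(1)$. Majorize $1_I$ by a non-negative function of integral $O(N^{-3})$ whose Fourier transform is supported in $[-N^3,N^3]$. Schur's test then gives

$$\int_I\Big|\int a(\xi)e^{it\omega(\xi)}d\xi\Big|^2dt\lesssim N^{-3}\int|a|^2\,d\xi.$$

Integrating in $\zeta$ proves (10).

Let $N_0$ be the least power of two with $N_0\ge T^{-1/3}$. By Bernstein's inequality, the part of $W$ with frequencies $|\xi|<N_0$ has $L^4_{t,y}$ norm $O((TN_0)^{1/4})=O(T^{1/6})$. By the Littlewood–Paley inequality, it remains to show that

$$\sum_{N_0\le N'\le N}\|W_NW_{N'}\|_{L^2_{t,y}}^2\lesssim T. \tag{11}$$

Fix $N\ge N_0$, and cut $[0,T]$ into intervals $I$ of length between $N^{-3}/2$ and $N^{-3}$. For $t_0\in I$ and $N'\le N$, set

$$m_{N'}(t_0)=\|W_{N'}(t_0)\|_{L^2}^2+\frac1{|I|}\int_I\|F_{N'}\|_{H^{-3}}^2\,dt.$$

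Then $\int_I\|F_{N'}\|_{L^2}\,dt\lesssim m_{N'}(t_0)^{1/2}$ and $\sum_{N'}m_{N'}(t_0)\lesssim1$. Duhamel's formula based at $t_0$, Minkowski's inequality and (10) give

$$\sum_{N_0\le N'\le N}\|W_NW_{N'}\|_{L^2(I\times X)}^2\lesssim|I|\,m_N(t_0)\sum_{N'}m_{N'}(t_0)\lesssim|I|\,m_N(t_0).$$

After averaging over $t_0\in I$, the right side becomes $\int_I(\|W_N\|_{L^2}^2+\|F_N\|_{H^{-3}}^2)\,dt$. Summing over $I$ and $N$ gives (11). ∎

**Proof of Theorem 3.1.** The case $n=1$ follows from (7), so let $n\ge2$. The lemma cannot be applied to (6) directly, because of the variable coefficient and the two quadratic terms. We shall remove all three at once.

Let

$$\alpha=\kappa^{1/5},\qquad\beta=\alpha'/\alpha^2,\qquad\Phi(u)=\int_0^u\alpha,\qquad D=\alpha(u)\partial_x,\qquad Q_j=D^j\Phi(u).$$

By induction on $j\ge1$,

$$Q_j=\alpha^{j+1}u_j+\alpha^j\alpha'\,\Theta_j+(\text{monomials of weight }j\text{ and degree at least }3), \tag{12}$$

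where $\Theta_1=0$ and $\Theta_{j+1}=\partial_x\Theta_j+(j+1)u_1u_j$. Thus

$$\Theta_2=2u_1^2,\qquad\Theta_3=7u_1u_2,\qquad\Theta_4=11u_1u_3+7u_2^2,\qquad\Theta_5=16u_1u_4+25u_2u_3.$$

On the other hand, (6) gives

$$\alpha u_t=\alpha^6u_5+\alpha^5\alpha'(15u_1u_4+25u_2u_3)+\mathcal R.$$

The coefficients of $u_2u_3$ agree, and therefore

$$\alpha u_t=Q_5-\beta Q_1Q_4+\mathcal R. \tag{13}$$

The relations (12) are triangular and preserve the weight. Hence polynomials in the $u_j$ may be rewritten as polynomials in the $Q_j$, and the class $\mathcal R$ has the same description in both sets of variables.

We next claim that

$$\beta\alpha u_t=D(\beta Q_4+U)+P, \tag{14}$$

where $Q_1U$ is of type $\mathcal R$ and $P\in\mathcal P(2,5)$. By (13), $\beta\alpha u_t-D(\beta Q_4)$ has the form $c(u)Q_1Q_4+\mathcal R$. We use successively the identities

$$cQ_1Q_4=D\big(cQ_1Q_3-\tfrac12cQ_2^2\big)+\mathcal R,\qquad cQ_1^iQ_3=D(cQ_1^iQ_2)-D(cQ_1^i)\,Q_2,$$

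which leave only monomials of order at most $2$ and weight at most $5$. Those of degree one are removed by writing $cQ_2=D(cQ_1)-(Dc)Q_1$, and by noting that $cQ_1$ is $D$ of a function of $u$. This proves (14). By (8), $\|P\|_{L^1}\lesssim1$.

Now introduce the new space variable

$$y(t,x)=y_0(t)+\lambda(t)\int_0^x\frac{dx'}{\alpha(u(t,x'))}.$$

On the line we take $\lambda=1$. On the circle we choose $\lambda(t)$ so that $y(t,x+2\pi)=y(t,x)+2\pi$. In both cases $\lambda$ and $y_x$ are comparable to $1$, and $D=\lambda\partial_y$. The function $y_0$ is determined by

$$y_0'(t)=-\lambda(t)\,(\beta Q_4+U)(t,0),\qquad y_0(0)=0.$$

Put $V=y_t+\lambda(\beta Q_4+U)$, which vanishes at $x=0$. Since $Dy_t=\lambda'-\lambda\beta\alpha u_t$, (14) gives

$$V_y=\lambda'/\lambda-P. \tag{15}$$

On the circle $V$ is periodic, so $\lambda'/\lambda$ is the mean of $P$ in the variable $y$. In both cases we conclude that $|\lambda'|+\|V\|_{L^\infty}\lesssim1$.

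Define $q$ by $q(t,y(t,x))=\Phi(u(t,x))$, and write $q_j=\partial_y^jq=\lambda^{-j}Q_j$. By the chain rule,

$$q_t=\alpha u_t-y_tq_1=\alpha u_t+(\beta Q_4+U)Q_1-Vq_1.$$

The term $\beta Q_1Q_4$ cancels the one in (13), and we arrive at

$$q_t-\lambda^5q_5=\mathcal R-Vq_1=\partial_yf+h-Vq_1. \tag{16}$$

Here $f$ is a sum of monomials $c\,q_1^iq_2$, and $h$ is a sum of monomials in $q$ of order at most $2$ and weight at most $5$. The coefficients are smooth functions of $q$ multiplied by powers of $\lambda$.

A monomial of weight $j\le12$ and degree at least $2$ has $\rho+k/2\le j-2$. So (12) and (8) give

$$\|Q_j-\alpha^{j+1}u_j\|_{L^2\cap L^\infty}\lesssim\mu^{j-2}\qquad(2\le j\le12). \tag{17}$$

Hence the $q_j$ obey (7), and monomials in $q$ obey (8).

We claim that, uniformly in time,

$$\|\partial_y^n(q_t-\lambda^5q_5)\|_{H^{-3}}\lesssim\mu^{n-2}\qquad(2\le n\le12). \tag{18}$$

Observe that $\rho+k=\sum(j_i-1)$ increases by at most one under $\partial_y$. The monomials in $\partial_y^{n-2}f$ therefore have $\rho+k\le n-1$. By (8), they are $O(\mu^{n-2})$ in $L^2$.

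By (15), $\partial_y^{n-2}(h-Vq_1)$ is the sum of $-Vq_{n-1}$ and monomials with bounded coefficients, of order at most $n$ and with $\rho+k\le n$. The first term, and the monomials with $k\le1$, are $O(\mu^{n-2})$ in $L^2$. Those with $k\ge2$ are $O(\mu^{n-2})$ in $L^1$, because $\rho+(k-2)/2\le n-1-k/2$. Since $L^1+L^2\subset H^{-1}$, (18) follows.

Finally, pass to the time variable $\int_0^t\lambda^5$, which ranges over an interval of length comparable to $T$. Apply Lemma 3.2 to $q_n$, on a bounded number of subintervals if necessary. This gives $\|q_n\|_{L^4_{t,y}}\lesssim T^{1/6}\mu^{n-2}$, and the theorem follows from (17). ∎

We record the two consequences that we need.

**Corollary 3.3.** *Let $M$ be a monomial.*

*(a) If $M\in\mathcal P(12,29)$ has rank at most $20$, then $\|M\|_{L^1_{t,x}}\lesssim T^{2/3}\mu^{20}$.*

*(b) If $2\le n\le12$ and $M$ has order at most $n$ and weight at most $n+1$, then $\|M\|_{L^4_{t,x}}\lesssim T^{1/6}\mu^{n-2}$.*

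**Proof.** (a) In degree two, place both factors in $L^2_{t,x}$. In degree three, place one factor in $L^2_{t,x}$ and two in $L^4_{t,x}$. In higher degree, place the four highest factors in $L^4_{t,x}$ and the rest in $L^\infty_{t,x}$. In all cases we get $O(T^{2/3}\mu^{\rho+(k-4)_+/2})$. If $k\ge5$, the exponent is at most $27-3k/2<20$.

(b) If $k\le1$, apply Theorem 3.1 to the highest factor. If $k\ge2$, then $\rho+k/2\le n+1-3k/2\le n-2$, and (8) bounds $M$ by $O(\mu^{n-2})$ in $L^2_x\cap L^\infty_x$. ∎

## 4. Higher energies

Differentiating the $H^s$ norm along (1) loses derivatives. We avoid this by measuring a time derivative of $u$ in the metric given by the Hessian of $H$.

For $l\ge1$, let $v^{(l)}$ be the polynomial that represents $\partial_t^lu$ through (6). It has weight at most $5l$, and equals $\kappa^lu_{5l}$ plus monomials of smaller order. For $s=5l+2$, set

$$E_s(u)=H''(u)[v^{(l)},v^{(l)}].$$

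**Lemma 4.1.** *We have*

$$E_s(u)=\int\kappa^{2l+1}u_s^2+P_s\,dx,$$

*where $P_s\in\mathcal P(s,2s)$ contains no monomial $c(u)u_s^2$. The derivative of $E_s$ along the vector field (1) is $\int F_s\,dx$ for some $F_s\in\mathcal P(s,2s+5)$.*

**Proof.** In the multilinear forms $H''(u)$ and $H'''(u)$, each term has at most four derivatives in total, and at most two on any one factor. The only term of $H''(u)[v,v]$ containing $v_{xx}^2$ is $\kappa v_{xx}^2$. This gives the first claim.

Let $L=L(u)$ be the symmetric fourth order operator with $H''(u)[f,g]=\int g\,Lf$. Write $v=v^{(l)}$. Differentiating (1) $l$ times in time gives

$$\dot v=\partial_xLv+f,$$

where $f$ is built from $u$ and the $v^{(i)}$ with $i<l$, each carrying at most five derivatives. Thus $f$ has order at most $5l$ and weight at most $5l+5$. Since

$$H''(u)[v,\partial_xLv]=\int Lv\,\partial_xLv\,dx=0,$$

the derivative of $E_s$ equals $H'''(u)[v^{(1)},v,v]+2H''(u)[v,f]$. Its density lies in $\mathcal P(s,2s+5)$. ∎

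We shall work with $E_{12}$, whose flux $F_{12}$ lies in $\mathcal P(12,29)$. By Corollary 3.3(a), only the monomials of rank at least $21$ remain to be dealt with.

## 5. Correction terms

Let $k=3$ or $4$. Given a function $z$, let $S\mapsto\langle S\rangle_z$ be the linear map on polynomials in $\xi_1,\dots,\xi_k$ defined by

$$\langle\xi_1^{a_1}\cdots\xi_k^{a_k}\rangle_z=\partial_x^{a_1}z\cdots\partial_x^{a_k}z.$$

It depends only on the symmetrization of $S$. When the subscript is omitted, $z=u_2$.

Let $e_i$ be the elementary symmetric polynomials, with $e_4=0$ if $k=3$, and let $\pi_i=\xi_1^i+\dots+\xi_k^i$. Then $\partial_x\langle S\rangle_z=\langle e_1S\rangle_z$. Newton's identities give

$$\pi_5=-5e_2e_3+e_1\sigma=\tfrac52\pi_2e_3+e_1\sigma', \tag{19}$$

where $\sigma$ and $\sigma'$ are homogeneous symmetric polynomials of degree four.

Call an expression $B\langle e_3S\rangle$ *exceptional* in either of the following cases:

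- $k=3$, $B=c(u)u_1^i$ with $0\le i\le2$, and $S=e_3^6$;
- $k=4$, $B=c(u)$, and $S=e_3^6$ or $S=e_3^2e_4^3$.

**Proposition 5.1.** *For every $F\in\mathcal P(12,29)$ there is a $Z\in\mathcal P(10,24)$ such that*

$$F+\dot Z\simeq G+(\text{a finite sum of exceptional terms}),$$

*where $G$ is a sum of monomials in $\mathcal P(12,29)$ of rank at most $20$.*

**Proof.** By induction on the rank, it suffices to treat one monomial of rank $\rho\ge21$, allowing errors in $\mathcal P(12,29)$ of smaller rank. Since the order is at most $12$ and $\rho\le29-2k$, there are two possibilities. Either $k=3$ and $\rho\in\{21,22,23\}$, or $k=4$, $\rho=21$, and there is no factor $u_1$.

Write the monomial as $B\langle S_0\rangle$, where $B=c(u)u_1^i$ and $S_0$ is symmetric, homogeneous of degree $\rho$, and of degree at most $10$ in each variable. By the fundamental theorem on symmetric polynomials and linearity, we may assume that

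$$S_0=e_1^{a_1}e_2^{a_2}e_3^{a_3}e_4^{a_4},\qquad\sum_j ja_j=\rho,\qquad\sum_j a_j\le10.$$

If $a_1\ge1$, then $B\langle S_0\rangle\simeq-B_x\langle S_0/e_1\rangle$, which has smaller rank. So let $a_1=0$. Then $a_3\ge1$. This is clear for odd $\rho$, and for $\rho=22$ the choice $a_3=0$ would force $a_2=11$.

If $a_2=0$, then $3a_3+4a_4=\rho$, with $a_4=0$ when $k=3$. This forces $\rho=21$ and $(a_3,a_4)=(7,0)$ or $(3,3)$, so the term is exceptional.

If $a_2\ge1$, put

$$S=\frac{S_0}{e_2e_3},\qquad Z=\frac{B}{5\kappa}\langle S\rangle.$$

Since $S$ has degree at most $8$ in each variable, $Z$ lies in $\mathcal P(10,24)$. Its monomials have rank $\rho-5$.

For $j\ge2$, every monomial of $\partial_x^ju_t$ other than $\kappa u_{j+5}$ has rank at most $j+2$. The monomials of $u_t$ and $\partial_xu_t$ have rank at most $4$. Hence $\dot Z$ equals $\frac15B\langle\pi_5S\rangle$ plus monomials of rank at most $\rho-1$. By (19),

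$$\tfrac15B\langle\pi_5S\rangle\simeq-B\langle S_0\rangle-\tfrac15B_x\langle\sigma S\rangle.$$

Thus $B\langle S_0\rangle+\dot Z$ is equivalent to a sum of monomials of rank at most $\rho-1$, weight at most $29$ and height at most $25$. Lemma 2.1 reduces their order to at most $12$. ∎

An exceptional term is divisible by the factor $e_3$ of $\pi_5$, but not by the factor $\pi_2$. We divide by $\pi_2$ using the heat semigroup. Let $w(\tau)=e^{\tau\partial_x^2}u_2$, and associate to an exceptional term $B\langle e_3S\rangle$ the functional

$$\Gamma(u)=\int_0^1\!\!\int_X b\,\langle S\rangle_{w(\tau)}\,dx\,d\tau,\qquad b=\frac{2B}{5\kappa}.$$

**Proposition 5.2.** *Under (4) we have $|\Gamma(u(t))|\lesssim(1+\|u(t)\|_{H^{12}})^{19/10}$. Moreover,*

$$\int_0^T\Big|\frac{d}{dt}\Gamma(u)+\int_XB\langle e_3S\rangle\,dx\Big|\,dt\lesssim T^{2/3}\mu^{20}. \tag{20}$$

**Proof.** The polynomial $S$ is homogeneous of degree $18$ and has degree at most $6$ in each variable. In particular, each of its monomials has at least two exponents that are $3$ or more.

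Write $w_a=\partial_x^aw$. The heat semigroup is a contraction on every $L^p$, so $w_a$ obeys the bounds that we have for $u_{a+2}$. The first claim follows as in (8), because $18+(k-2)/2\le19$.

For (20), note that $\langle\pi_2e_3S\rangle_w=\partial_\tau\langle e_3S\rangle_w$. By (19),

$$b\kappa\,\langle\pi_5S\rangle_w=B\,\partial_\tau\langle e_3S\rangle_w+\tfrac25B\,\partial_x\langle\sigma'S\rangle_w.$$

Integrating in $\tau$ and $x$, we obtain

$$\frac{d}{dt}\Gamma+\int B\langle e_3S\rangle\,dx=\int B\langle e_3S\rangle_{w(1)}\,dx+\int_0^1\!\!\int(Y_1+Y_2+Y_3)\,dx\,d\tau. \tag{21}$$

Here

$$Y_1=\dot b\,\langle S\rangle_w,\qquad Y_2=-\tfrac25B_x\langle\sigma'S\rangle_w,$$

and $Y_3$ is the sum of the terms obtained from $b\langle S\rangle_w$ by replacing one factor $w_a$ with $\partial_tw_a-\kappa w_{a+5}$.

The first term on the right of (21) is $O(1)$, since every Sobolev norm of $w(1)$ is $O(1)$. Let

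$$\theta(\tau)=\min\big(1,(\tau\mu^2)^{-3/2}\big),\qquad\text{so that}\qquad\int_0^1\theta\,d\tau\le3\mu^{-2}.$$

It suffices to show that

$$\|Y_i(\tau)\|_{L^1_{t,x}}\lesssim T^{2/3}\mu^{22}\theta(\tau)\qquad(i=1,2,3). \tag{22}$$

By Theorem 3.1, $\|w_a\|_{L^4_{t,x}}\lesssim T^{1/6}\mu^a$ for $0\le a\le10$. The operator $\partial_x^3e^{\tau\partial_x^2}$ has norm $O(\tau^{-3/2})$ on $L^4$, so we also have

$$\|w_a\|_{L^4_{t,x}}\lesssim T^{1/6}\mu^a\theta(\tau)\qquad(3\le a\le10). \tag{23}$$

Consider $Y_1$ and $Y_2$. If $k=3$, then Corollary 3.3(b), with $n=6$ and $n=2$, gives

$$\|\dot b\|_{L^4_{t,x}}\lesssim T^{1/6}\mu^4,\qquad\|B_x\|_{L^4_{t,x}}\lesssim T^{1/6}.$$

If $k=4$, then (8) gives $\|\dot b\|_{L^\infty}\lesssim\mu^4$ and $\|B_x\|_{L^\infty}\lesssim1$. The polynomial $\sigma'S$ has degree $22$, and degree at most $10$ in each variable. We place all $k$ factors $w_a$ in $L^4_{t,x}$ and use (23) for the highest one. This gives (22) for $i=1,2$.

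For $Y_3$, we claim that

$$\|\partial_tw_a-\kappa w_{a+5}\|_{L^4_{t,x}}\lesssim T^{1/6}\mu^{a+4}\qquad(0\le a\le6). \tag{24}$$

Indeed,

$$\partial_tw_a-\kappa w_{a+5}=e^{\tau\partial_x^2}\big(\partial_x^{a+2}u_t-\kappa u_{a+7}\big)+[e^{\tau\partial_x^2},\kappa]\,\partial_xu_{a+6}.$$

The first term is covered by Corollary 3.3(b) with $n=a+6$. For the second, let $k_\tau$ be the heat kernel on $\mathbb R$, and regard $\kappa=\kappa(u)$ as a function on $\mathbb R$. The operator $[e^{\tau\partial_x^2},\kappa]\partial_x$ has kernel

$$k_\tau'(x-x')\big(\kappa(x')-\kappa(x)\big)-k_\tau(x-x')\,\kappa_x(x').$$

Since $\|\kappa_x\|_{L^\infty}\lesssim1$, it is bounded on $L^4(X)$ uniformly in $\tau$. Theorem 3.1 now gives (24).

In each term of $Y_3$, at least one factor that was not replaced has $a\ge3$, and we apply (23) to it. We apply (24) to the replaced factor. If $k=4$, the other two factors go in $L^4_{t,x}$; if $k=3$, the other factor goes in $L^2_{t,x}$. The total power of $\mu$ is $18+4$, which proves (22) for $i=3$. ∎

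## 6. Conclusion of the proof

We first construct local solutions.

**Proposition 6.1.** *Let $K\subset J$ be a compact interval and $A>0$. There is a $T>0$ such that every $\varphi\in H^\infty$ with values in $K$ and $\|\varphi\|_{H^{12}}\le A$ launches a smooth solution of (1) on $[0,T]$. Smooth solutions are determined by their initial data.*

**Proof.** For $0<\nu\le1$, consider the equation

$$u_t=\partial_xH'(u)+\nu u_6,\qquad u(0)=\varphi.$$

This is semilinear parabolic, since $e^{\nu t\partial_x^6}$ maps $H^{s-5}$ to $H^s$ with norm $O_\nu(t^{-5/6})$ for $t\le1$. By the contraction principle it has a smooth solution, which continues as long as its range stays in a compact subset of $J$ and its $H^{12}$ norm stays bounded.

Let $K'\subset J$ be a compact neighbourhood of $K$. We work on a time interval on which $u$ takes values in $K'$ and $\|u\|_{H^6}\le A+1$. Constants may depend on $K'$, $A$ and $s$, but not on $\nu$. Let $s=5l+2\ge12$. By Lemma 4.1,

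$$\frac{d}{dt}E_s=\int F_s\,dx+\nu\,dE_s(u)[u_6].$$

To bound the first term, put $\eta^{s-6}=1+\|u\|_{H^s}$. Then $\|u_j\|_{L^2}\lesssim\eta^{(j-6)_+}$ for $j\le s$, and $\|u_j\|_{L^\infty}\lesssim\eta^{(j-11/2)_+}$ for $j<s$. Place the two highest factors of each monomial of $F_s$ in $L^2$.

If at most two factors have order $6$ or more, the resulting power of $\eta$ is at most $2(s-6)$. If $m\ge3$ factors do, it is at most

$$2s+5-6m+\tfrac12(m-2)<2(s-6).$$

Hence $|\int F_s|\lesssim1+\|u\|_{H^s}^2$.

By Lemma 2.1, $dE_s(u)[u_6]$ is the integral of an element of $\mathcal P(s+3,2s+6)$. A monomial $c(u)u_{s+3}^2$ has degree two and weight $2s+6$, so it can only come from the term $\kappa^{2l+1}u_s^2$ of $E_s$. Its coefficient is therefore $-2\kappa^{2l+1}$. By (9), with $s+3$ in place of $s$, the other monomials contribute $O\big((1+\|u\|_{H^{s+3}})^{2-1/(s+1)}\big)$. Thus $dE_s(u)[u_6]$ is bounded above by a constant.

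By Lemma 4.1 and (9), $E_s+C_s$ is comparable to $1+\|u\|_{H^s}^2$ when $C_s$ is large. Gronwall's inequality now gives

$$\|u(t)\|_{H^s}\le C_s'e^{C_s't}(1+\|\varphi\|_{H^s}).$$

The case $s=12$ bounds $\|u_t\|_{H^6}$. By a continuity argument, our assumptions on the range and on the $H^6$ norm therefore persist up to a time $T=T(K,A)$. On $[0,T]$, both $u$ and $u_t$ are bounded in every $H^s$, uniformly in $\nu$. By the Arzelà–Ascoli theorem, a subsequence converges as $\nu\to0$, locally uniformly with all spatial derivatives, to a smooth solution of (1).

For uniqueness, let $\delta u=u-\tilde u$ be the difference of two smooth solutions. Then

$$\delta u_t=\partial_x\bar L\,\delta u,\qquad\bar L=\int_0^1L\big(\vartheta u+(1-\vartheta)\tilde u\big)\,d\vartheta.$$

The operator $\bar L$ is symmetric and of order four, with leading coefficient bounded below by a positive constant on compact time intervals. For large $C$, the quantity $(\bar L\,\delta u,\delta u)+C\|\delta u\|_{L^2}^2$ is thus comparable to $\|\delta u\|_{H^2}^2$. Its time derivative is

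$$(\bar L_t\,\delta u,\delta u)+C\,([\partial_x,\bar L]\,\delta u,\delta u)=O(\|\delta u\|_{H^2}^2).$$

Gronwall's inequality completes the proof. ∎

**Proof of Theorem 1.1.** The maximal solution exists and is unique by Proposition 6.1. Apply Proposition 5.1 to $F_{12}$, and define

$$\mathcal E(u)=E_{12}(u)+\int Z\,dx+\sum\Gamma(u),$$

with one functional $\Gamma$ for each exceptional term. Suppose that (4) holds on a closed interval $[0,T]$ with $T\le1$. By Lemma 4.1, (9) and Proposition 5.2,

$$\Big|\mathcal E(u(t))-\int\kappa^5u_{12}(t)^2\,dx\Big|\lesssim(1+\|u(t)\|_{H^{12}})^{19/10}.$$

By Proposition 5.1, Corollary 3.3(a) and (20),

$$|\mathcal E(u(t))-\mathcal E(u(0))|\lesssim T^{2/3}\mu^{20}\qquad(0\le t\le T).$$

With $\Lambda=\mu^{10}=1+\sup_{[0,T]}\|u\|_{H^{12}}$, these two bounds give

$$\Lambda^2\lesssim(1+\|u(0)\|_{H^{12}})^2+\Lambda^{19/10}+T^{2/3}\Lambda^2.$$

Hence there is a $T_0=T_0(K,R)>0$ such that $\Lambda\lesssim1+\|u(0)\|_{H^{12}}$ whenever $T\le T_0$. Since $T_0$ does not depend on the $H^{12}$ norm, we may iterate, and we obtain (5).

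If (4) held on $[0,T_*)$ with $T_*<\infty$, then (5) and Proposition 6.1 would extend the solution past $T_*$. This proves the last assertion. ∎

**Proof of Corollaries 1.2 and 1.3.** Let $Y=1+\|u_{xx}(t)\|_{L^2}$. With constants depending on the conserved $L^2$ norm, we have

$$\|u\|_{L^\infty}\lesssim Y^{1/4},\qquad\|u_x\|_{L^2}^2\lesssim Y,\qquad\|u_x\|_{L^3}^3\lesssim Y^{7/4}. \tag{25}$$

If $u$ takes values in a compact interval $K\subset J$, conservation of $H$ therefore gives

$$\tfrac12\min_K\kappa\cdot\|u_{xx}\|_{L^2}^2\le H(\varphi)+CY^{7/4}+\max_K(-g_4)_+\cdot\|u_x\|_{L^4}^4. \tag{26}$$

If $g_4\ge0$ on $K$, this bounds $Y$. In general we use the inequality

$$\|f_x\|_{L^4}^4\le9\|f\|_{L^\infty}^2\|f_{xx}\|_{L^2}^2, \tag{27}$$

which follows from $\int f_x^4=-3\int ff_x^2f_{xx}$.

Suppose that the $u(t)$ have a common modulus of continuity. Given $\epsilon>0$, choose a mollifier $\chi$ with $\|u-\chi*u\|_{L^\infty}\le\epsilon$ for all $t$. Applying (27) to $u-\chi*u$ gives

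$$\|u_x\|_{L^4}^4\le C\epsilon^2Y^2+C_\epsilon.$$

For small $\epsilon$, (26) again bounds $Y$. In both cases Theorem 1.1 rules out $T_*<\infty$, which proves Corollary 1.2.

In case (i) of Corollary 1.3, conservation of $H$ and (25) give

$$Y^2\lesssim1+Y^{7/4}+Y^{1+\gamma/4}+Y^{(\gamma'-2)/4}.$$

All the exponents on the right are less than $2$. So $Y$ and $\|u\|_{L^\infty}$ are bounded, and Theorem 1.1 applies.

In case (ii), take $K=[-\epsilon,\epsilon]\subset J$ so small that $9\epsilon^2\max_K|g_4|\le\frac14\min_K\kappa$. As long as $u$ takes values in $K$, (26) and (27) give $\|u\|_{H^2}\le C(A)$. Consequently

$$\|u\|_{L^\infty}\lesssim\delta^{3/4}C(A)^{1/4}.$$

If $\delta$ is small, this is less than $\epsilon/2$, as is $\|\varphi\|_{L^\infty}$. By continuity $u$ never leaves $K$, and Theorem 1.1 applies once more. ∎

## 7. Remarks

The index $12$ has no intrinsic meaning. It is of the form $5l+2$, as Lemma 4.1 requires. It is also a multiple of three, which ensures that the exceptional terms occur only at rank $21$, one step above the range covered by Corollary 3.3. A single nonlocal correction then suffices for each of them. We have not tried to construct the flow for rough data, and well-posedness in the energy space $H^2$ remains open.

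Our argument needs $\kappa\neq0$, and it says nothing about the third order equations obtained by setting $\kappa=g_4=g_3=0$. For those, a formal computation along the same lines leaves a quintic flux $\int c(u)u_x^3u_{xx}^2$. Controlling it on the circle would seem to require an $L^5_{t,x}$ estimate with at most a small logarithmic loss, which we do not know how to prove.

We also leave open whether a solution can reach a zero of $\kappa$ in finite time, and whether bounded solutions can become singular when $g_4$ is large and negative. Finally, the constants in (5) for the equation (3) are not uniform as $\varepsilon\to0$. Corollary 1.3 supplies global solutions whose small dispersion limit can be studied, but it does not describe that limit.
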